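\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}{\mathrm{even}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\jb}{\langle}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Solitary water waves with point vortices]{An Elementary Construction of Solitary Gravity-Capillary Water Waves with Point Vortices}
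\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Varholm's theorem on the existence and local uniqueness of small solitary gravity-capillary waves with point vortices on finite depth, in $H^s$ for every $s>3/2$. The stream function is obtained from a geometric series in one Banach algebra, and the problem then reduces to a single equation for the surface. The same argument shows that the waves are analytic, and that no configuration of vortices on a vertical line has to be excluded.
\end{abstract}

\maketitle

\section{Introduction}

A steady water wave is a free-surface flow that is independent of time when seen from a uniformly moving frame. The classical theory deals with irrotational flows, and most work on rotational waves concerns vorticity that fills the fluid; see the survey \cite{Haziot2022}. At the opposite extreme, the vorticity is concentrated in finitely many points, which the wave carries along.

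Gravity-capillary waves of this kind were constructed on infinite depth by Shatah, Walsh and Zeng \cite{Shatah2013}. Varholm \cite{Varholm2016} treated finite depth. He obtained a locally unique smooth curve of small solitary waves for any position of one vortex, and for several vortices on a vertical line provided that a certain matrix is invertible \cite[Theorems 4.1 and 5.1]{Varholm2016}. His proof applies the implicit function theorem to a system of three equations. Its difficult part is to know that this system is well defined and smooth in $H^s$. For that he uses the theory of the Laplace equation and the Dirichlet-to-Neumann operator on domains of Sobolev regularity \cite{Lannes2013}, which must be adapted to a different condition at the bottom, together with a theorem on composition operators \cite{Runst1996}.

More recent constructions use conformal maps. They cover waves with speed of order one on finite depth \cite{Chen2025,Slease2026}, and vortices of fixed strength on infinite depth \cite{Du2026}. These are different regimes. To obtain Varholm's theorem in that way, one would also have to carry smooth dependence and uniqueness in $H^s$ through the conformal change of variables.

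In this paper we prove both of Varholm's theorems using only Young's inequality, Cauchy's theorem, Weyl's lemma, the maximum principle and the implicit function theorem. There are two simplifications. The first is a norm on the flat strip in which the maximum over the depth is taken separately for each horizontal frequency. This norm defines an algebra, restriction to the surface loses no regularity, and the flat Dirichlet problem is estimated by integrating an exponential. The fluid domain can therefore be flattened by a plain vertical stretching, and no regularizing diffeomorphism, trace theorem or Sobolev regularity theory is needed. The second is that, for a given surface, every equation except Bernoulli's is linear in the remaining unknowns. Solving these first leaves one equation,
\[
    g\eta-\alpha^2\kappa(\eta)+\varepsilon^2B(\eta)=0,
\]
for the surface $\eta$, where $\varepsilon$ is the vortex strength and $B$ is analytic. Uniqueness and the asymptotic expansions can be read off from it.

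Several ingredients have precedents. The formulation and the function $\Phi$ below are from \cite{Varholm2016}, and the use of the invertible operator $g-\alpha^2\partial_x^2$ goes back to \cite{Shatah2013}. Flattening followed by a perturbation series is the method of \cite{Nicholls2001,Berti2022}. Estimates of the flat Green's function in Wiener-type spaces, with an integral norm in the depth, appear in \cite{Granero2021,Bocchi2022}. Placing a supremum inside the sum over frequencies is a device of Chemin and Lerner \cite{Chemin1995}.

The formulation is recalled in \Cref{sec:formulation}, and \Cref{sec:setting} contains all of the estimates. The theorem for one vortex is proved in \Cref{sec:bifurcation}, where we also settle the smoothness of the waves, left open in \cite[Remark 4.2]{Varholm2016}. In \Cref{sec:several} we treat several vortices, without the invertibility hypothesis.

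\section{Formulation}
\label{sec:formulation}

Fix the gravitational acceleration $g>0$, the surface tension $\alpha^2>0$ and the depth $h>0$. In a frame moving with the wave velocity $c$, the fluid occupies
\[
    \Omega(\eta)\coloneqq\{(x,y)\in\R^2:-h<y<\eta(x)\}.
\]
The curvature of the surface is $\kappa(\eta)\coloneqq(\eta'/\jb{\eta'})'$, where $\jb{t}\coloneqq(1+t^2)^{1/2}$. A vortex of strength $\varepsilon$ is placed at $(0,y_\theta)$, where $\theta\in(0,1)$ and $y_\theta\coloneqq-(1-\theta)h$. The admissible surfaces form the set $\Lambda_\theta$ of bounded continuous functions with $\eta>-h$ and $\abs{\eta(0)}<(1-\theta)h$. It contains every continuous function that is uniformly small.

\subsection{The stream function}
The velocity field is $(-\psi_y,\psi_x)$, with
\[
    \psi=H(\eta)\zeta+\varepsilon\Phi .
\]
The second term is built from the Green's function of the flat strip,
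\[
    \Phi(x,y)\coloneqq\frac1{4\pi}\log\frac{\cosh(\pi x/h)+\cos(\pi(y/h-\theta))}{\cosh(\pi x/h)+\cos(\pi(y/h+\theta))},
\]
which is even in $x$ and vanishes for $y=0$ and $y=-h$. Writing $\cosh a+\cos b=2\abs{\cosh((a+ib)/2)}^2$ and differentiating, we find
\begin{equation}
    \label{eq:P}
    \Phi_y+i\Phi_x=P(x+iy),\qquad P(\tau)\coloneqq\frac1{2h}\,\frac{\sin(\pi\theta)}{\cosh(\pi\tau/h)+\cos(\pi\theta)}.
\end{equation}
In particular $\nabla\Phi(\cdot,0)=(0,P)$, and
\[
    \Phi_y(0,y_\theta+t)=\frac1{2\pi t}-c_1+O(t),\qquad c_1\coloneqq\frac{\cot(\pi\theta)}{4h}.
\]

\begin{definition}[Harmonic extension]
    \label{def:H}
    We denote by $H(\eta)\zeta$ the harmonic function on $\Omega(\eta)$ that is continuous on the closure, tends to zero as $\abs x\to\infty$, equals $\zeta(x)$ at $(x,\eta(x))$, and vanishes at the bottom.
\end{definition}

By the maximum principle there is at most one such function. It is therefore even in $x$ when $\eta$ and $\zeta$ are even. In \cite{Varholm2016} the extension is taken in $H^2(\Omega(\eta))$. Functions in that space are continuous on the closure and vanish at infinity, so this is the same extension. Only small $\eta$ enter the theorems, and for these we prove existence in \Cref{prop:H}.

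\subsection{Traveling waves}
We seek $c\in\R$ and $\eta,\zeta$ in $H^s_\ev(\R)$, the even functions in $H^s(\R)$, such that
\begin{subequations}
\label{eq:system}
\begin{align}
    \bigl(c\psi_y+\tfrac12\abs{\nabla\psi}^2\bigr)(\cdot,\eta)+g\eta-\alpha^2\kappa(\eta)&=0,\label{eq:bernoulli}\\
    c\eta+\zeta+\varepsilon\Phi(\cdot,\eta)&=0,\label{eq:kinematic}\\
    c-c_1\varepsilon+[H(\eta)\zeta]_y(0,y_\theta)&=0.\label{eq:vortex}
\end{align}
\end{subequations}
Here $f(\cdot,\eta)$ means $x\mapsto f(x,\eta(x))$. The first equation is Bernoulli's law, and the second makes the surface a streamline in the moving frame. The third says that the regular part of the velocity at the vortex is $(c,0)$; its vertical component vanishes by symmetry.

The three left-hand sides are the maps $F_1,F_2,F_3$ of the Zakharov--Craig--Sulem formulation in \cite[Section 3]{Varholm2016}. There the gradient of $H(\eta)\zeta$ on the surface is written in terms of its components $\zeta'$ and $G(\eta)\zeta$ along $(1,\eta')$ and $(-\eta',1)$. We will not need this decomposition.

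\section{Functional-analytic setting}
\label{sec:setting}

Fix $s>3/2$. We normalize the Fourier transform by $f(x)=\int e^{ix\xi}\hat f(\xi)\,d\xi$ and put $\norm f_{H^r}\coloneqq\norm{\jb\xi^r\hat f}_{L^2}$. A map between Banach spaces is called analytic if it is locally the sum of a convergent power series. Compositions, bounded bilinear products and inverses of invertible operators preserve this property.

\begin{definition}[The algebra]
    Let $S\coloneqq\R\times[-h,0]$. The space $\A$ consists of the real-valued functions $f(x,z)=\int e^{ix\xi}\hat f(\xi,z)\,d\xi$ on $S$ for which $\xi\mapsto\hat f(\xi,\cdot)$ is a measurable map into $C([-h,0];\mathbb C)$ and
    \[
        \norm f_\A\coloneqq\norm{\jb\xi^{s-1}f^\sharp}_{L^2}<\infty,\qquad\text{where }f^\sharp(\xi)\coloneqq\max_{-h\le z\le0}\abs{\hat f(\xi,z)}.
    \]
\end{definition}

As a closed real subspace of a weighted vector-valued $L^2$ space, $\A$ is complete. It is immediate from the definition that the linear maps
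\begin{equation}
    \label{eq:maps}
    \A\ni f\mapsto f(\cdot,0)\in H^{s-1}(\R),\qquad H^{s-1}(\R)\ni f\mapsto\rho(z)f(x)\in\A
\end{equation}
are bounded, for any continuous real function $\rho$.

\begin{lemma}[Products]
    \label{lem:algebra}
    The elements of $\A$ are continuous and tend to zero as $\abs x\to\infty$. Moreover, $\sup\abs f\lesssim\norm f_\A$ and $\norm{f_1f_2}_\A\lesssim\norm{f_1}_\A\norm{f_2}_\A$.
\end{lemma}
\begin{proof}
    Since $s-1>1/2$, the Cauchy--Schwarz inequality gives $\norm{f^\sharp}_{L^1}\lesssim\norm f_\A$. This yields the uniform bound and, by the Riemann--Lebesgue lemma, the first statement. For the product, combine
    \[
        (f_1f_2)^\sharp\le f_1^\sharp*f_2^\sharp,\qquad\jb\xi^{s-1}\lesssim\jb{\xi-\xi'}^{s-1}+\jb{\xi'}^{s-1}
    \]
    with Young's inequality for $L^2*L^1$.
\end{proof}

The same computation shows that $H^{s-1}(\R)$ and $H^s(\R)$ are algebras, and that $H^s(\R)\subseteq C^1(\R)$. The next lemma is the only elliptic estimate in the paper.

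\begin{lemma}[The flat strip]
    \label{lem:flat}
    There is a bounded linear operator $\Pi$ on $\A^2$ such that, for each $v\in\A^2$, we have $\Pi v=\nabla u$ for a function $u\in\A\cap C^1(S)$ with
    \[
        \Delta u=\nabla\cdot v\quad\text{in distributions},\qquad u|_{\partial S}=0.
    \]
\end{lemma}
\begin{proof}
    Write $v=(a,b)$ and fix $\xi\ne0$. Extend $\hat a(\xi,\cdot)$ to $\R$ so that it is odd about both $z=0$ and $z=-h$, and extend $\hat b(\xi,\cdot)$ so that it is even about both points. The function $E(z)\coloneqq-e^{-\abs\xi\abs z}/(2\abs\xi)$ satisfies $E''=\xi^2E+\delta$. With convolutions taken in $z$, set
    \[
        \hat u\coloneqq i\xi E*\hat a+E'*\hat b.
    \]
    Then $\hat u_{zz}-\xi^2\hat u=i\xi\hat a+\hat b_z$. Being continuous and odd about $z=0$ and $z=-h$, the function $\hat u$ vanishes at these points. Furthermore,
    \[
        i\xi\hat u=-\xi^2E*\hat a+i\xi E'*\hat b,\qquad\hat u_z=i\xi E'*\hat a+\xi^2E*\hat b+\hat b.
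    \]
    The kernels $\xi^2E$ and $\xi E'$ both have $L^1$ norm one. Hence $i\xi\hat u$ and $\hat u_z$ are continuous in $z$ and bounded by $2(a^\sharp+b^\sharp)(\xi)$, and $\abs{\hat u}\le h\max\abs{\hat u_z}$ on $[-h,0]$. The inverse Fourier transform $u$ is real, because $\hat u(-\xi,z)=\overline{\hat u(\xi,z)}$, and it has all the stated properties.
\end{proof}

\begin{proposition}[Harmonic extension]
    \label{prop:H}
    For $\eta$ near zero in $H^s(\R)$ and any $\zeta\in H^s(\R)$, the extension $H(\eta)\zeta$ exists and is $C^1$ up to the boundary. The formulas
    \[
        K(\eta)\zeta\coloneqq[\nabla H(\eta)\zeta](\cdot,\eta),\qquad N(\eta)\zeta\coloneqq[H(\eta)\zeta]_y(0,y_\theta)
    \]
    define bounded operators from $H^s(\R)$ to $H^{s-1}(\R)^2$ and to $\R$, which are analytic in $\eta$. The same holds if $y_\theta$ is replaced by any point of $(-h,y_\theta)$.
\end{proposition}
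\begin{proof}
    Choose a smooth function $\rho(z)$ with $\rho(0)=1$ and $\rho=0$ on $[-h,y_\theta]$. For small $\eta$, the map $T(x,z)\coloneqq(x,z+\rho(z)\eta(x))$ has Jacobian $J=1+\rho'\eta\ge1/2$. It is a $C^1$-diffeomorphism of $S$ onto $\overline{\Omega(\eta)}$, and fixes all points with $z\le y_\theta$. Define
    \[
        M\coloneqq J(DT)^{-1}(DT)^{-\top}-I=\begin{bmatrix}\rho'\eta&-\rho\eta'\\-\rho\eta'&(\rho^2\eta'^2-\rho'\eta)/J\end{bmatrix}.
    \]
    Expand $1/J$ in a geometric series. By \eqref{eq:maps} and \Cref{lem:algebra}, the entries of $M$ are analytic $\A$-valued functions of $\eta$ that vanish at $\eta=0$. So $I+\Pi M$ is invertible on $\A^2$ for small $\eta$, and
    \[
        v\coloneqq(I+\Pi M)^{-1}(I-\Pi)\nabla(\rho\zeta)
    \]
    defines a bounded operator $\zeta\mapsto v$ from $H^s(\R)$ to $\A^2$, analytic in $\eta$.

    This formula says that $v=\nabla(\rho\zeta)-\Pi(\nabla(\rho\zeta)+Mv)$. By \Cref{lem:flat}, therefore, $v=\nabla\varphi$ with $\varphi=\rho\zeta-u$, where $u\in\A\cap C^1(S)$ vanishes on $\partial S$ and $\Delta u=\nabla\cdot(\nabla(\rho\zeta)+Mv)$. Thus
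    \[
        \nabla\cdot((I+M)\nabla\varphi)=0,\qquad\varphi(\cdot,0)=\zeta,\qquad\varphi(\cdot,-h)=0.
    \]
    Changing variables in the weak form of this equation shows that $\varphi\circ T^{-1}$ is weakly harmonic, hence harmonic by Weyl's lemma. It is $C^1$ up to the boundary and vanishes at infinity, so it is $H(\eta)\zeta$. Finally,
    \[
        [\nabla H(\eta)\zeta]\circ T=(v_1-\rho\eta'v_2/J,\;v_2/J)\in\A^2.
    \]
    Restricting this function to $z=0$ gives $K(\eta)\zeta$. Evaluating its second component at $(0,y_\theta)$, or lower on the axis, gives the remaining claims.
\end{proof}

The other nonlinear terms are explicit power series.

\begin{lemma}[Explicit terms]
    \label{lem:explicit}
    Near zero in $H^s(\R)$, the maps taking $\eta$ to $\Phi(\cdot,\eta)\in H^s(\R)$, to $\nabla\Phi(\cdot,\eta)\in H^s(\R)^2$ and to $\kappa(\eta)\in H^{s-2}(\R)$ are analytic, with
    \[
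        \Phi(\cdot,\eta)=P\eta+O(\norm\eta_{H^s}^2),\qquad\kappa(\eta)=\eta''+O(\norm\eta_{H^s}^3).
    \]
\end{lemma}
\begin{proof}
    Let $d\coloneqq(1-\theta)h/3$. The function $P$ is holomorphic for $\abs{\im\tau}<3d$ and decays exponentially as $\abs{\re\tau}\to\infty$. Moving the Fourier integral to $\im\tau=\pm2d$ gives $\abs{\hat P(\xi)}\lesssim e^{-2d\abs\xi}$. Since $\abs\xi^k\le k!\,d^{-k}e^{d\abs\xi}$, it follows that $\norm{P^{(k)}}_{H^s}\lesssim k!\,d^{-k}$ uniformly in $k$. By \eqref{eq:P} and $\Phi(\cdot,0)=0$, we have the Taylor series
    \[
        (\Phi_y+i\Phi_x)(\cdot,\eta)=\sum_{k=0}^\infty\frac{i^kP^{(k)}}{k!}\eta^k,\qquad\Phi(\cdot,\eta)=\re\sum_{k=0}^\infty\frac{i^kP^{(k)}}{(k+1)!}\eta^{k+1},
    \]
    which thus converge absolutely in the algebra $H^s(\R)$ for small $\eta$. For $\kappa$, expand $\eta'(1+\eta'^2)^{-1/2}$ by the binomial series in the algebra $H^{s-1}(\R)$, and differentiate.
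\end{proof}

\section{Local bifurcation}
\label{sec:bifurcation}

We use the analytic implicit function theorem in the following form \cite[Section 4.5]{Buffoni2003}. Let $X,Y$ be Banach spaces, and let $f$ be an analytic map from a neighborhood of the origin in $X\times\R$ to $Y$, such that $f(0,0)=0$ and $D_Xf(0,0)$ is an isomorphism. Then there is an arbitrarily small $\delta>0$ such that, for all $\lambda$ near zero, $f(\cdot,\lambda)$ has exactly one zero of norm less than $\delta$, and this zero is analytic in $\lambda$.

The following result contains \cite[Theorem 4.1]{Varholm2016}.

\begin{theorem}[Waves with one point vortex]
    \label{thm:one}
    For any $s>3/2$ and $\theta\in(0,1)$, there are an open interval $I\ni0$ and an analytic curve
    \[
        I\ni\varepsilon\mapsto(\eta(\varepsilon),\zeta(\varepsilon),c(\varepsilon))\in(H^s_\ev(\R)\cap\Lambda_\theta)\times H^s_\ev(\R)\times\R
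    \]
    of solutions to \eqref{eq:system}. In these spaces,
    \[
        \eta(\varepsilon)=\eta_2\varepsilon^2+O(\varepsilon^4),\quad\zeta(\varepsilon)=\zeta_3\varepsilon^3+O(\varepsilon^5),\quad c(\varepsilon)=c_1\varepsilon+c_3\varepsilon^3+O(\varepsilon^5),
    \]
    where, with $P=\Phi_y(\cdot,0)$ and $\chi\coloneqq c_1P+\frac12P^2$,
    \[
        \eta_2\coloneqq-(g-\alpha^2\partial_x^2)^{-1}\chi,\quad\zeta_3\coloneqq-(c_1+P)\eta_2,\quad c_3\coloneqq-[H(0)\zeta_3]_y(0,y_\theta).
    \]
    There is also a $\delta>0$ such that every solution with $\eta,\zeta\in H^s_\ev(\R)$, $\norm\eta_{H^s}<\delta$ and $\varepsilon\in I$ lies on this curve.
\end{theorem}
\begin{proof}
    Let $\eta\in H^s_\ev(\R)$ be small. Equation \eqref{eq:kinematic} gives $\zeta=-c\eta-\varepsilon\Phi(\cdot,\eta)$, and with this substitution \eqref{eq:vortex} is a linear equation for $c$. The two equations are thus equivalent to $c=\varepsilon C(\eta)$ and $\zeta=\varepsilon Z(\eta)$, where
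    \[
        C(\eta)\coloneqq\frac{c_1+N(\eta)\Phi(\cdot,\eta)}{1-N(\eta)\eta},\qquad Z(\eta)\coloneqq-C(\eta)\eta-\Phi(\cdot,\eta).
    \]
    The value of $\nabla\psi$ on the surface is then $\varepsilon$ times
    \[
        b(\eta)=(b_1(\eta),b_2(\eta))\coloneqq K(\eta)Z(\eta)+\nabla\Phi(\cdot,\eta).
    \]
    So the whole system reduces to \eqref{eq:bernoulli}, which now reads
    \begin{equation}
        \label{eq:reduced}
        g\eta-\alpha^2\kappa(\eta)+\lambda B(\eta)=0,\qquad B\coloneqq Cb_2+\tfrac12\abs b^2,
    \end{equation}
    with $\lambda=\varepsilon^2$. By \Cref{prop:H} and \Cref{lem:explicit}, the maps $C$, $Z$ and $B$ are analytic with values in $\R$, $H^s_\ev(\R)$ and $H^{s-1}_\ev(\R)$. Here $B(\eta)$ is even because $b_1(\eta)$ is odd and $b_2(\eta)$ is even. We also have
    \[
        C(0)=c_1,\qquad Z(\eta)=-(c_1+P)\eta+O(\norm\eta_{H^s}^2),\qquad B(0)=\chi.
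    \]

    The left-hand side of \eqref{eq:reduced} is an analytic function of $(\eta,\lambda)$ with values in $H^{s-2}_\ev(\R)$, and vanishes at the origin. Its derivative in $\eta$ there is $g-\alpha^2\partial_x^2$, an isomorphism because its symbol $g+\alpha^2\xi^2$ is comparable to $\jb\xi^2$. Hence \eqref{eq:reduced} has a unique small solution for each small $\lambda$, analytic in $\lambda$. Setting $\lambda=\varepsilon^2$ proves existence and uniqueness.

    Differentiating \eqref{eq:reduced} at $\lambda=0$ gives $\eta=\eta_2\lambda+O(\lambda^2)$. It follows that $\zeta=\varepsilon Z(\eta)=\zeta_3\varepsilon^3+O(\varepsilon^5)$, and then from \eqref{eq:vortex} that
    \[
        c=c_1\varepsilon-N(\eta)\zeta=c_1\varepsilon-\varepsilon^3N(0)\zeta_3+O(\varepsilon^5).\qedhere
    \]
\end{proof}

\begin{remark}[Smoothness]
    \label{rem:smooth}
    One interval $I$ can be used for all $s$. To see this, insert the weight $e^{d\abs\xi/2}$ into the norms of $\A$ and of the spaces $H^r(\R)$, with $d$ as in \Cref{lem:explicit}. The weight is submultiplicative, so \Cref{lem:algebra} persists. The bounds in \Cref{lem:flat} hold for each $\xi$ separately, and in \Cref{lem:explicit} a factor $e^{-d\abs\xi}$ was left to spare. The proof therefore produces an analytic curve in the weighted spaces, which by uniqueness agrees with the curve above for small $\varepsilon$. These spaces embed in every $H^r(\R)$ and consist of real-analytic functions.

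    In particular, the gradient of $H(\eta)\zeta$ on this curve, composed with $T$, has an $x$-derivative in $L^2(S)$. That derivative is the Hessian applied to $(1,\rho\eta')$, and it controls the whole Hessian, which is symmetric and trace free. So we also obtain $H(\eta)\zeta\in H^2(\Omega(\eta))$ directly.
\end{remark}

\section{Several point vortices}
\label{sec:several}

Now let $1>\theta_1>\dots>\theta_n>0$, and place vortices of strengths $\gamma=(\gamma^1,\dots,\gamma^n)$ at the points $(0,y_{\theta_j})$. Write $\Phi^j$ for the function $\Phi$ with $\theta=\theta_j$, and put
\[
    \Phi^\gamma\coloneqq\sum_{j=1}^n\gamma^j\Phi^j,\qquad P^\gamma\coloneqq\Phi^\gamma_y(\cdot,0),\qquad\psi\coloneqq H(\eta)\zeta+\Phi^\gamma.
\]
By \eqref{eq:P}, the regular part of the horizontal velocity that $\Phi^j$ induces at the $i$th vortex is
\[
    \Theta_{ii}=\frac{\cot(\pi\theta_i)}{4h},\qquad\Theta_{ij}=\frac1{2h}\,\frac{\sin(\pi\theta_j)}{\cos(\pi\theta_i)-\cos(\pi\theta_j)}\quad(i\ne j).
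\]
This is the matrix $\Theta$ of \cite[Section 5]{Varholm2016}, where the off-diagonal entries are written as differences of cotangents. With $q=(c,\gamma)$ and $\mathbf 1=(1,\dots,1)$, define
\[
    Lq\coloneqq c\mathbf 1-\Theta\gamma,\qquad N(\eta)\zeta\coloneqq\bigl([H(\eta)\zeta]_y(0,y_{\theta_i})\bigr)_{i=1}^n.
\]
The problem consists of \eqref{eq:bernoulli} together with
\begin{equation}
    \label{eq:several}
    c\eta+\zeta+\Phi^\gamma(\cdot,\eta)=0,\qquad Lq+N(\eta)\zeta=0.
\end{equation}

The matrix $\Theta$ is singular for some configurations \cite[Proposition 5.7]{Varholm2016}. What the proof needs, however, is only that $L$ is surjective. For $n=2$ this was noted in \cite[Remark 5.5]{Varholm2016}. It is true in general, by the symmetrization familiar from the virial identity for point vortices.

\begin{lemma}[Full rank]
    \label{lem:rank}
    The map $L\colon\R^{1+n}\to\R^n$ is surjective for every configuration.
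\end{lemma}
\begin{proof}
    Let $v$ be orthogonal to the range, so that $\sum_jv_j=0$ and $\Theta^\top v=0$. In terms of $t_j\coloneqq\cos(\pi\theta_j)$, the second condition is
    \[
        \sum_{i\ne j}\frac{2v_i}{t_i-t_j}+\frac{t_jv_j}{1-t_j^2}=0,\qquad j=1,\dots,n.
    \]
    Multiply by $t_jv_j$ and sum over $j$. Pairing the terms $(i,j)$ and $(j,i)$ turns the double sum into $-\sum_{i\ne j}v_iv_j=\sum_jv_j^2$. Hence $\sum_jv_j^2/(1-t_j^2)=0$, and $v=0$.
\end{proof}

The kernel of $L$ is therefore a line. Choose a vector $q_1=(c_1,\gamma_1)$ spanning it, which redefines $c_1$, and a linear functional $\ell$ with $\ell(q_1)=1$. The map $(L,\ell)$ is then an isomorphism of $\R^{1+n}$.

\begin{theorem}[Waves with several point vortices]
    \label{thm:several}
    For any $s>3/2$ and $1>\theta_1>\dots>\theta_n>0$, there are an open interval $I\ni0$ and an analytic curve
    \[
        I\ni\varepsilon\mapsto(\eta(\varepsilon),\zeta(\varepsilon),q(\varepsilon))\in(H^s_\ev(\R)\cap\Lambda_{\theta_1})\times H^s_\ev(\R)\times\R^{1+n}
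    \]
    of solutions to \eqref{eq:bernoulli} and \eqref{eq:several} with $\ell(q(\varepsilon))=\varepsilon$. In these spaces,
    \[
        \eta(\varepsilon)=\eta_2\varepsilon^2+O(\varepsilon^4),\quad\zeta(\varepsilon)=\zeta_3\varepsilon^3+O(\varepsilon^5),\quad q(\varepsilon)=q_1\varepsilon+q_3\varepsilon^3+O(\varepsilon^5).
    \]
    Here $\eta_2$ and $\zeta_3$ are as in \Cref{thm:one} with $P^{\gamma_1}$ in place of $P$, and $q_3$ is determined by $Lq_3=-N(0)\zeta_3$ and $\ell(q_3)=0$. There is also a $\delta>0$ such that every solution with $\eta,\zeta\in H^s_\ev(\R)$, $\norm\eta_{H^s}<\delta$ and $\ell(q)\in I$ lies on this curve.
\end{theorem}
\begin{proof}
    Apply \Cref{prop:H} with $\theta=\theta_1$, and \Cref{lem:explicit} to each $\Phi^j$. Put $W(\eta)q\coloneqq-c\eta-\Phi^\gamma(\cdot,\eta)$. Then \eqref{eq:several} and $\ell(q)=\varepsilon$ are equivalent to $\zeta=W(\eta)q$ and
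    \[
        Lq+N(\eta)W(\eta)q=0,\qquad\ell(q)=\varepsilon.
    \]
    This is a square linear system for $q$, whose matrix is analytic in $\eta$ and equals $(L,\ell)$ at $\eta=0$. For small $\eta$ its unique solution is $q=\varepsilon(C(\eta),\Gamma(\eta))$, where $C$ and $\Gamma$ are analytic, $C(0)=c_1$ and $\Gamma(0)=\gamma_1$. Thus $\zeta=\varepsilon Z(\eta)$, with
    \[
        Z(\eta)\coloneqq-C(\eta)\eta-\Phi^{\Gamma(\eta)}(\cdot,\eta)=-(c_1+P^{\gamma_1})\eta+O(\norm\eta_{H^s}^2).
    \]
    Bernoulli's equation again becomes \eqref{eq:reduced}, now with $b(\eta)\coloneqq K(\eta)Z(\eta)+\nabla\Phi^{\Gamma(\eta)}(\cdot,\eta)$ and $B(0)=c_1P^{\gamma_1}+\frac12(P^{\gamma_1})^2$. Existence, uniqueness and the expansions of $\eta$ and $\zeta$ follow as in \Cref{thm:one}. The expansion of $q$ follows from $\ell(q)=\varepsilon$ and $Lq=-\varepsilon^3N(0)\zeta_3+O(\varepsilon^5)$.
\end{proof}

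\begin{remark}
    If $\Theta$ is invertible, take $q_1=(1,\Theta^{-1}\mathbf 1)$ and $\ell(c,\gamma)=c$. Then $c=\varepsilon$ and $q_3=(0,\Theta^{-1}N(0)\zeta_3)$, and we recover \cite[Theorem 5.1]{Varholm2016}. If $\Theta$ is singular, then $c_1=0$, and the waves have velocity $O(\varepsilon^3)$. As in \cite{Varholm2016}, we do not claim that every component of $\gamma$ is nonzero. \Cref{rem:smooth} applies in both cases, with $d$ computed from $\theta_1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Berti2022}
M. Berti, A. Maspero and P. Ventura, \emph{On the analyticity of the Dirichlet--Neumann operator and Stokes waves}, arXiv:2201.04675.

\bibitem{Bocchi2022}
E. Bocchi and F. Gancedo, \emph{Rigorous thin film approximations of the one-phase unstable Muskat problem}, arXiv:2201.06015.

\bibitem{Buffoni2003}
B. Buffoni and J. Toland, \emph{Analytic theory of global bifurcation: An introduction}, Princeton University Press, 2003.

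\bibitem{Chemin1995}
J.-Y. Chemin and N. Lerner, \emph{Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes}, J. Differential Equations \textbf{121} (1995), 314--328.

\bibitem{Chen2025}
R. M. Chen, K. Varholm, S. Walsh and M. H. Wheeler, \emph{Vortex-carrying solitary gravity waves of large amplitude}, arXiv:2404.08074.

\bibitem{Du2026}
L. Du and C. Zou, \emph{Capillary-gravity water waves with compactly supported vorticity I: Local constructions and regular drift}, arXiv:2610.39149.

\bibitem{Granero2021}
R. Granero-Belinch\'on and S. Scrobogna, \emph{Well-posedness of the water-wave with viscosity problem}, arXiv:2003.11454.

\bibitem{Haziot2022}
S. V. Haziot, V. M. Hur, W. Strauss, J. F. Toland, E. Wahl\'en, S. Walsh and M. H. Wheeler, \emph{Traveling water waves -- the ebb and flow of two centuries}, arXiv:2109.09208.

\bibitem{Lannes2013}
D. Lannes, \emph{The water waves problem: Mathematical analysis and asymptotics}, Mathematical Surveys and Monographs 188, American Mathematical Society, 2013.

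\bibitem{Nicholls2001}
D. P. Nicholls and F. Reitich, \emph{A new approach to analyticity of Dirichlet--Neumann operators}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{131} (2001), 1411--1433.

\bibitem{Runst1996}
T. Runst and W. Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem{Shatah2013}
J. Shatah, S. Walsh and C. Zeng, \emph{Travelling water waves with compactly supported vorticity}, Nonlinearity \textbf{26} (2013), 1529--1564.

\bibitem{Slease2026}
G. Slease, S. Walsh and R. Zhong, \emph{Existence and stability of capillary-gravity wave-borne vortices}, arXiv:2609.29791.

\bibitem{Varholm2016}
K. Varholm, \emph{Solitary gravity-capillary water waves with point vortices}, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 3927--3959. Numbering refers to arXiv:1503.06143.

\end{thebibliography}

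\end{document}
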